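# Exact Correspondence between Non-linear and Linear Wave Functions

Claude

*Autonomous unpublished manuscript*

**Abstract**

The correspondence between a wave function and a non-linear function of it is classified in three space dimensions. We ask when $a$, $\phi$ and $\psi_{non}=aF(\phi/a)$ solve the same Schrödinger equation, with $F$ holomorphic and not affine, and $\phi/a$ smooth and non-constant in space. For real static potentials that extend to entire functions, which includes all polynomials, this is possible exactly when the potential is the sum of an isotropic planar oscillator, a linear term and a function of the third coordinate. All solutions are determined. They form two families. The second exists only for the oscillator with frequency ratio 1:1:2, and it contains normalisable states with any finite array of parallel, tilted, precessing vortex lines. For a free particle the local analytic solutions are also classified. The free-particle solution previously proposed for this correspondence is shown to be incorrect.

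**Introduction**

Weinberg's non-linear generalisation of quantum mechanics gives up superposition but keeps homogeneity, so that the overall scale of a wave function has no physical meaning [1]. Such dynamics can permit superluminal signalling [2]. Doebner and Goldin studied non-linear gauge transformations, which turn the linear Schrödinger equation into physically equivalent non-linear equations [3]. Both directions are still being developed [4]. In all this work the equation of motion is changed.

Rówiński proposed instead to compose a wave function with a non-linear function, and to regard the composition as a correspondence principle [5]. His central example is a free particle on a line, for which the exponential of a plane wave is claimed to solve the free Schrödinger equation again. No example with a potential or in three dimensions is solved there.

For the wave equation, solutions $aF(\theta)$ with arbitrary $F$ are called relatively undistorted waves [6]. Friedlander classified them for real $\theta$ [7], and further families and partial classifications have followed [8,9]. For the Schrödinger equation the standard examples are Gaussians multiplied by entire functions, as in the lowest Landau level [10] and in spiral light beams [11]. The closest classification is that of Baird and Wood [12]. It corresponds to a constant amplitude, zero potential and no time dependence.

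To our knowledge, it has not been determined which potentials allow such a correspondence, or whether the standard examples are the only ones.

This paper answers both questions for entire potentials. The amplitude and the time dependence are unrestricted, and no symmetry or decay is assumed. The assumptions are stated as three postulates, and the main result is Proposition 2.1.

**Results and Discussion**

We use units with $\hbar=m=1$ and write $\mathbf x=(x_1,x_2,z)$, $w=x_1+ix_2$, $\tau=it$, $\partial_\tau=-i\partial_t$. The Schrödinger equation is

$$L\psi:=\psi_\tau-\tfrac12\Delta\psi+V\psi=0.\qquad(1)$$

The dot product of complex vectors is bilinear, and a vector is called null if its square is zero.

If a composition may depend arbitrarily on $t$ and $\mathbf x$, every function is a composition. We therefore let this dependence enter through a second solution, and require homogeneity as in [1].

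**Definition 1.** *Let $I$ be an open time interval, and let $a,\theta$ be smooth complex functions on $I\times\mathbb R^3$. Assume that $a\ne0$ on a dense set and that $\theta(t,\cdot)$ is non-constant for each $t$. We put*

$$\phi=a\theta,\qquad \psi_{non}=aF(\theta)\qquad(2)$$

*where $a$ – the carrier wave, $\phi$ – the wave function, $\psi_{non}$ – the non-linear function, $F$ – a non-affine holomorphic function on a connected open set containing the values of $\theta$.*

The example in [5] has $a=1$ and $F$ a multiple of $\exp$. Wherever $aF'(\theta)\ne0$, the wave function is recovered locally as $\phi=aF^{-1}(\psi_{non}/a)$.

**Postulate 1.** (Correspondence). *The three waves obey the same equation:*

$$La=L\phi=L\psi_{non}=0.\qquad(3)$$

**Proposition 1.1.** *Postulate 1 is equivalent to*

$$\nabla\theta\cdot\nabla\theta=0,\qquad a\theta_\tau=\nabla a\cdot\nabla\theta+\tfrac12a\Delta\theta,\qquad La=0.\qquad(4)$$

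*Thus, if it holds for one $F$, it holds for all $F$.*

*Proof.* As in the classical theory [6], the chain rule gives

$$L[aF(\theta)]=F\,La+F'\left(a\theta_\tau-\nabla a\cdot\nabla\theta-\tfrac12a\Delta\theta\right)-\tfrac12aF''\,\nabla\theta\cdot\nabla\theta.\qquad(5)$$

So (4) implies (3). Conversely, (3) gives the last two equations of (4) and $aF''(\theta)\nabla\theta\cdot\nabla\theta=0$. On a ball where $a\nabla\theta\cdot\nabla\theta\neq0$, the values of $\theta$ would lie in the discrete zero set of $F''$. Then $\theta$ would be constant there, a contradiction. The first equation of (4) follows by density. ∎

In one dimension (4) forces $\theta_x=0$, so no correspondence exists for any potential. In particular, for $\phi=Ce^{i(px-p^2t/2)}$ and $V=0$, equation (5) gives $Le^\phi=\frac12p^2\phi^2e^\phi$. Hence formula (30) of [5] does not solve equation (29) of [5] when $p\ne0$. In three dimensions there are non-zero null vectors, and the problem has solutions.

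**Postulate 2.** (Potential energy). *The potential $V$ is real on $\mathbb R^3$, independent of time, and extends to an entire function on $\mathbb C^3$.*

This covers polynomials, Gaussian wells and finite Fourier sums, such as optical lattices.

**Proposition 2.1.** (Classification). *Under Postulate 2, a pair $(a,\theta)$ as in Definition 1 satisfies Postulate 1 if and only if the following holds, up to a rigid motion of space and a shift of the zero of energy. We have $\theta=f_0(\xi)$ with $f_0$ entire and non-constant, and $(V,\xi,a)$ belongs to family (I) or (II) below. In both families $\lambda(t),\mu(t)$ are complex functions, $\lambda$ has no zero in $I$, $h=\frac12(\lambda\xi+\mu)$, and a dot denotes $\partial_\tau$ at fixed $\xi$.*

*(I) Fixed direction:*

$$V=\tfrac12\alpha|w|^2+\mathrm{Re}(\bar\beta w)+W(z),\qquad \xi=\frac{w-\mu}{\lambda},\qquad \ddot\lambda=\alpha\lambda,\qquad\ddot\mu=\alpha\mu+\beta,\qquad(6)$$

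$$a=\frac{\chi(t,z,\xi)}{\lambda}\exp\Big(-\dot h\,\bar w-\bar\beta\int h\,d\tau\Big)\qquad(7)$$

*where $\alpha$ – a real constant, $\beta$ – a complex constant, $\chi$ – a smooth solution of $i\chi_t=-\frac12\chi_{zz}+W\chi$ that is entire in the parameter $\xi$. The integral is taken at fixed $\xi$ from a fixed time.*

*(II) Moving direction:*

$$V=\tfrac12\gamma^2(|w|^2+4z^2),\qquad \xi=\frac{w+2\zeta z-\zeta^2\bar w-\mu}{\lambda},\qquad\zeta=\varepsilon e^{\gamma\tau},\qquad(8)$$

$$a=\frac{g(\xi)}{\lambda}\exp\Big(\gamma\tau+\gamma y^2+\sigma_0y+\frac{\sigma_0^2}{8\gamma}+(\gamma\zeta y-\dot h)\bar w\Big),\qquad y=z-\zeta\bar w,\qquad\sigma_0=\frac{\gamma^2h-\ddot h}{2\gamma\zeta}\qquad(9)$$

*where $\gamma,\varepsilon$ – non-zero constants with $\gamma^2$ real, $\lambda,\mu$ – linear combinations of $e^{-\gamma\tau},e^{\gamma\tau},e^{3\gamma\tau}$, and $g$ – a non-zero entire function.*

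The proof follows three auxiliary propositions. As in Friedlander's approach [7], we use coordinates adapted to the level sets of $\theta$. The Weierstrass parametrisation of null directions is

$$\mathbf n(\zeta)=\left(\tfrac12(1-\zeta^2),\ \tfrac i2(1+\zeta^2),\ \zeta\right).\qquad(10)$$

Here $\mathbf n'\cdot\mathbf n'=1$ and $\mathbf n\cdot\mathbf n''=-1$, and all other products among $\mathbf n,\mathbf n',\mathbf n''$ vanish. Every null direction is covered except that of the constant vector $\mathbf n''$.

Near a point where $\nabla\theta\ne0$ we can therefore write $\nabla\theta=\mathbf n(\zeta)/k$ with smooth $\zeta$ and $k\ne0$, after a rotation if necessary. We put

$$h=\mathbf n\cdot\mathbf x,\quad y=\mathbf n'\cdot\mathbf x,\quad q=-\mathbf n''\cdot\mathbf x=\bar w,\quad\kappa=k\theta_\tau,\qquad\text{so that}\quad \mathbf x=q\mathbf n+y\mathbf n'-h\mathbf n''.\qquad(11)$$

We call four smooth complex functions on space-time *coordinates* if their differentials are linearly independent over $\mathbb C$. Partial derivatives then mean the dual complex vector fields. These commute, since the differentials are closed, and they obey the chain rule. No analyticity is needed for this. A dot denotes $\partial_\tau$ in the new coordinates, while a subscript $\tau$ is taken at fixed $\mathbf x$.

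**Proposition 2.2.** (Reduced equations). *Let $\nabla\theta=\mathbf n(\zeta)/k$ and $a\ne0$ on a small open set.*

*(a) If $\Delta\theta\equiv0$ there, then $(\tau,\theta,y,q)$ are coordinates, $\zeta$ and $h$ are independent of $y$ and $q$, and $k=h_\theta-y\zeta_\theta$, $\kappa=\omega y-\dot h$, where $\omega=\dot\zeta$. The system (4) is equivalent to*

$$a=\frac bke^{\kappa q},\qquad b_q=0,\qquad V=\tfrac32\omega^2q^2+\Big(2\omega\frac{b_y}b-\dot\kappa\Big)q+\frac{\frac12b_{yy}-\dot b}{b}.\qquad(12)$$

*(b) If $\Delta\theta$ has no zero there, then $(\tau,\theta,\zeta,q)$ are coordinates, $h_q=0$, $k=h_\theta$, $\kappa=-\dot h$, $y=h_\zeta$, and $r:=1/(k\Delta\theta)=q+h_{\zeta\zeta}$. The system (4) is equivalent to*

$$a=\frac bk\,r^{-1/2}e^{\kappa r},\qquad b_q=0,\qquad V=\sum_{l=-4}^{1}c_lr^l\qquad(13)$$

*where $c_l$ – expressions in $h$, $b$ and their derivatives that are independent of $q$, with $c_{-4}=\frac58h_{\zeta\zeta\zeta}^2$. If $h_{\zeta\zeta\zeta}\equiv0$, the last equation is*

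$$V=\frac{b_{\zeta\zeta}}{2br^2}-\frac{\dot b}b+\kappa\kappa_{\zeta\zeta}-\tfrac12\kappa_\zeta^2-\dot\kappa r.\qquad(14)$$

*Proof.* Let $D=\mathbf n\cdot\nabla$. Differentiating $\nabla\theta\cdot\nabla\theta=0$ gives $D\nabla\theta=0$, so $D\zeta=Dk=0$. Also $D\theta=Dy=0$, $Dq=1$ and $k\Delta\theta=\mathbf n'\cdot\nabla\zeta$. From (11),

$$dh=k\,d\theta-\kappa\,d\tau+y\,d\zeta,\qquad dy=\mathbf n'\cdot d\mathbf x-q\,d\zeta.\qquad(15)$$

The second equation of (4) becomes

$$Da=\left(\kappa-\tfrac12k\Delta\theta\right)a.\qquad(16)$$

We write $A=ka$. For spatial coordinates $u^j$ we use $\Delta=J^{-1}\partial_j(Jg^{jl}\partial_l)$, where $g^{jl}=\nabla u^j\cdot\nabla u^l$ and $J^2\det(g^{jl})$ is a non-zero constant.

(a) Since $\mathbf n\cdot\nabla\zeta=\mathbf n'\cdot\nabla\zeta=0$, the vector $\nabla\zeta$ is a multiple of $\nabla\theta$. With (15) this gives the statements about the coordinates, and $\partial_q=D$. The non-zero metric coefficients are $g^{\theta q}=1/k$, $g^{yy}=1$ and $g^{yq}=-q\zeta_\theta/k$, and $J=k$. Thus

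$$a_\tau=\dot a+\frac\kappa ka_\theta-q\Big(\omega+\frac{\kappa\zeta_\theta}k\Big)a_y,\qquad \Delta a=\frac2ka_{\theta q}+a_{yy}-\frac{2\zeta_\theta}k(a_y+qa_{yq}).$$

Insert $a_q=\kappa a$ from (16), together with $\kappa_\theta=-\dot k$, $\kappa_y=\omega$ and $k_y=-\zeta_\theta$. The terms in $a_\theta$ cancel, and

$$k\,La=\dot A-\omega qA_y-\tfrac12A_{yy}+VA.\qquad(17)$$

Equation (16) says that $A=be^{\kappa q}$ with $b_q=0$. Substitution in (17) gives (12).

(b) Now $\mathbf n'\cdot\nabla\zeta=1/r\ne0$, so $(\tau,\theta,\zeta,q)$ are coordinates, and again $\partial_q=D$. The first equation of (15) gives the derivatives of $h$. The second becomes

$$\mathbf n'\cdot d\mathbf x=(q+h_{\zeta\zeta})\,d\zeta+k_\zeta\,d\theta-\kappa_\zeta\,d\tau .$$

Evaluating it on the spatial vector $\mathbf n'$ gives $r=q+h_{\zeta\zeta}$. The non-zero metric coefficients are $g^{\theta q}=1/k$, $g^{\zeta\zeta}=1/r^2$ and $g^{\zeta q}=-k_\zeta/(kr)$, and $J=kr$. Using $r_\theta=k_{\zeta\zeta}$, we find

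$$a_\tau=\dot a+\frac\kappa ka_\theta+\frac1r\Big(\kappa_\zeta-\frac{\kappa k_\zeta}k\Big)a_\zeta,\qquad\Delta a=\frac2ka_{\theta q}+\frac1{kr}\Big[a_\theta+\Big(\frac{ka_\zeta}r\Big)_\zeta-2k_\zeta a_{\zeta q}\Big].$$

Insert $a_q=(\kappa-\frac1{2r})a$ from (16), and $\kappa_\theta=-\dot k$. The terms in $a_\theta$ cancel again, and

$$k\,La=\dot A+\frac{\kappa_\zeta}rA_\zeta-\frac1{2r}\Big(\frac{A_\zeta}r\Big)_\zeta+VA.\qquad(18)$$

Equation (16) says that $A=br^{-1/2}e^{\kappa r}$ with $b_q=0$. Put $\ell=\log A$, and note that $r_\zeta=h_{\zeta\zeta\zeta}$ and $\dot r=-\kappa_{\zeta\zeta}$. Then $La=0$ reads

$$V=-\dot\ell-\frac{\kappa_\zeta\ell_\zeta}r+\frac{\ell_{\zeta\zeta}+\ell_\zeta^2}{2r^2}-\frac{r_\zeta\ell_\zeta}{2r^3}\qquad(19)$$

with

$$\dot\ell=\dot\kappa r+\frac{\dot b}b-\kappa\kappa_{\zeta\zeta}+\frac{\kappa_{\zeta\zeta}}{2r},\qquad\ell_\zeta=\kappa_\zeta r+\frac{b_\zeta}b+\kappa r_\zeta-\frac{r_\zeta}{2r}.$$

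Collecting powers of $r$ defines the $c_l$. The coefficient of $r^{-4}$ is $(\frac14+\frac18+\frac14)r_\zeta^2$. If $r_\zeta\equiv0$, the terms in $r^{-1}$ cancel and (14) remains. ∎

Below, identities obtained where $a\neq0$ are extended by continuity.

**Proposition 2.3.** (Exclusion of curved level lines). *Postulates 1 and 2 imply that $\Delta\theta=0$ on $I\times\mathbb R^3$.*

*Proof.* Suppose that $\Omega=\{\Delta\theta\ne0\}$ is not empty. At a point where $\nabla\theta=0$, differentiating $\nabla\theta\cdot\nabla\theta=0$ twice shows that the Hessian has square zero, and hence trace zero. So $\nabla\theta\ne0$ on $\Omega$, and case (b) applies.

Since $D\mathbf n=0$, $Dc_l=0$ and $Dr=1$, applying powers of $D$ to (13) shows that $V(\mathbf x+s\mathbf n)$ and $\sum c_l(r+s)^l$ have the same Taylor series at $s=0$. The first function is entire in $s$, so the second has no pole. By (13) and then (14),

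$$h_{\zeta\zeta\zeta}=0,\qquad b_{\zeta\zeta}=0.\qquad(20)$$

The following quantities are defined on all of $\Omega$, independently of the choice of axes:

$$\mathbf X=\frac{\nabla\theta}{\Delta\theta}=r\mathbf n,\qquad\mathbf v=\mathbf x-\mathbf X,\qquad G=\frac a{\Delta\theta}\exp\Big(-\frac{\theta_\tau}{\Delta\theta}\Big)=b\,r^{1/2}.\qquad(21)$$

By (11), $\mathbf v=h_\zeta\mathbf n'-h\mathbf n''-h_{\zeta\zeta}\mathbf n$. Hence $\mathbf v_q=0$ and $\mathbf v_\zeta=-h_{\zeta\zeta\zeta}\mathbf n=0$. At fixed time we therefore have $d\mathbf v=\mathbf v_\theta\,d\theta$, which also defines $\mathbf v_\theta$ independently of the axes. From $h=\mathbf n\cdot\mathbf v$ we get $k=\mathbf n\cdot\mathbf v_\theta$, that is,

$$1/\Delta\theta=(\mathbf x-\mathbf v)\cdot\mathbf v_\theta.\qquad(22)$$

Choose a point of $\Omega$ with $a\ne0$ and fix its time. The real and imaginary parts of a non-zero null vector are independent, so the level sets of $\theta$ in $\Omega$ at that time are smooth curves. Let $C$ be the connected level curve through the chosen point. Its tangent is a combination of $\partial_\zeta$ and $\partial_q$, so $\mathbf v$ and $\mathbf v_\theta$ are constant on $C$.

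Thus $C$ is an open arc of the set $(\mathbf x-\mathbf v)\cdot(\mathbf x-\mathbf v)=0$. This set is the circle with centre $\mathrm{Re}\,\mathbf v$ and radius $\rho=|\mathrm{Im}\,\mathbf v|$ in the plane normal to $\mathrm{Im}\,\mathbf v$. We have $\rho>0$ because $\mathbf X\ne0$. By (22), $|\Delta\theta|$ has a positive lower bound on $C$. An endpoint of the arc would therefore belong to $\Omega$, and so to $C$. Hence $C$ is the whole circle.

Rotate the axes so that $\mathbf X=\rho(\cos s,\sin s,i)$ on $C$. Then $r=\rho e^{-is}$ and $\zeta=ie^{is}$. By (20), locally $b=b_0+b_1\zeta$, where $b_1=b_\zeta$ and $b_0=b-\zeta b_\zeta$ are constant along $C$. So $G$ is locally a combination of $e^{is/2}$ and $e^{-is/2}$, and $G_{ss}+G/4=0$ on the whole circle. It follows that $G(s+2\pi)=-G(s)$. Since $G$ is single-valued, it vanishes on $C$. This contradicts $a\ne0$ at the chosen point. ∎

**Proposition 2.4.** (Affine motion). *Let $f(t,p)$ be smooth on $I\times\mathbb C$, and entire and non-constant in $p$ for each $t$. Let $P$ be a monic polynomial of degree $N\ge2$ and $c$ a constant. Suppose that $P(\partial_\tau)h=c$ for every smooth curve $p=h(t)$ along which $f$ is constant and $f_p\ne0$. Then $f=f_0((p-\mu)/\lambda)$, where $f_0$ is entire, $\lambda$ has no zero, $P(\partial_\tau)\lambda=0$ and $P(\partial_\tau)\mu=c$.*

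*Proof.* Put $u=-f_\tau/f_p$ and $Y=\partial_\tau+u\partial_p$. Along such a curve, $\partial_\tau^lh=Y^lp$. At each time the functions $Y^lp$ are meromorphic in $p$.

Let $H_{t,s}(p)$ be the value at time $t$ of the solution of $P(\partial_\tau)h=c$ with initial data $(Y^lp)(s,p)$, $0\le l<N$, at time $s$. It is affine in these data, so it is meromorphic in $p$.

Fix $t_0$ and choose $p_0$ with $f_p(t_0,p_0)\ne0$. For $s,t$ near $t_0$ and $p$ near $p_0$, the implicit function theorem and uniqueness for the differential equation give

$$f(t,H_{t,s}(p))=f(s,p),\qquad H_{s,t}(H_{t,s}(p))=p.\qquad(23)$$

By analytic continuation the first identity holds at every $p$ that is not a pole. If $H_{t,s}$ had a pole, the image of a small punctured disc around it would contain a neighbourhood of infinity. Then $f(t,\cdot)$ would be bounded, and hence constant. So $H_{t,s}$ is entire, and the second identity holds on $\mathbb C$. An injective entire function is affine.

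Differentiating $H_{t,t_0}$ at $t=t_0$ shows that $u(t_0,\cdot)$ is affine. Since $t_0$ was arbitrary, $u=u_1(t)p+u_0(t)$. The coefficients are smooth, as one sees by evaluating at two points where $f_p\ne0$.

Solve $\dot\lambda=u_1\lambda$ with $\lambda\ne0$, and $\dot\mu=u_1\mu+u_0$. Then $f(t,\lambda\xi+\mu)=f_0(\xi)$ is independent of $t$. Applying the hypothesis to $h=\lambda\xi+\mu$ for two values of $\xi$ with $f_0'(\xi)\ne0$ gives the equations for $\lambda$ and $\mu$. ∎

*Proof of Proposition 2.1.* We use the theorem of Baird and Wood [12]: a non-constant smooth map $\theta:\mathbb R^3\to\mathbb C$ with $\Delta\theta=0$ and $\nabla\theta\cdot\nabla\theta=0$ is an orthogonal projection onto a plane followed by a weakly conformal map. Equivalently, it is an entire function of $\boldsymbol\nu\cdot\mathbf x$ for a constant null vector $\boldsymbol\nu$.

By Propositions 1.1 and 2.3, this applies at each time. The direction of $\nabla\theta$ thus depends only on $t$. It does so smoothly, since it can be read off at any point where $\nabla\theta\ne0$. While it differs from the direction of $\mathbf n''$, we have $\theta=f(t,\mathbf n(\zeta(t))\cdot\mathbf x)$, with $f$ smooth and entire in its second argument. Equation (12) then holds on a dense set, with $\zeta_\theta=0$ and $\partial_y=\mathbf n'\cdot\nabla$. At fixed $\theta$, the function $h$ is a curve of the kind considered in Proposition 2.4.

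*Fixed direction.* Choose axes with $\zeta=0$. Then $h=w/2$, $y=z$ and $\partial_q=\partial_{\bar w}$, and (12) gives $V_{\bar w}=\ddot h$. So $V_{\bar w}$ is holomorphic in $w$ and independent of $z$. Its derivative $V_{w\bar w}$ is holomorphic and real, hence constant. Therefore $V_{\bar w}=\frac12(\alpha w+\beta)$ with $\alpha$ real. Since $V$ is real, it has the form (6).

Now $\ddot h=\alpha h+\beta/2$. Proposition 2.4, with $\lambda,\mu$ rescaled by $\frac12$, gives $\theta=f_0(\xi)$ with $\xi$ as in (6). Since $f_0'(\xi)\ne0$ on a dense set, $(a,\xi)$ also satisfies (4), so we may take $\theta=\xi$ and $k=\lambda/2$. The remaining conditions in (12) say that $b$ is entire in $\xi$ and that $\dot b=\frac12b_{zz}-(W+\bar\beta h)b$. This is (7).

*Moving direction.* There is a time interval on which $\zeta$ is defined and $\omega\ne0$. On it, (12) gives $(\mathbf n\cdot\nabla)^2V=3\omega^2$, which is independent of $\mathbf x$. At each point of space the polynomial $(\mathbf n(\zeta)\cdot\nabla)^2\partial_mV$ thus vanishes for infinitely many $\zeta$, and hence for all $\zeta$. A quadratic form that vanishes on all null vectors is a multiple of the identity, so $\partial_j\partial_l\partial_mV=\delta_{jl}\nu_m$. Taking $j=l\ne m$ and using the symmetry in $l,m$ gives $\nu_m=0$. Up to a constant,

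$$V=\tfrac12\mathbf x\cdot K\mathbf x+\boldsymbol\eta\cdot\mathbf x$$

with $K$ real and symmetric. We rotate the axes so that $K=\mathrm{diag}(K_1,K_2,K_3)$, shortening the interval if necessary.

Put $\Phi(\zeta)=\mathbf n\cdot K\mathbf n$, $T=\mathrm{tr}\,K$, $\sigma=b_y/b$ and $U=V(y\mathbf n'-h\mathbf n'')$. Insert (11) in (12), compare powers of $q$, and differentiate the $q^0$ relation in $y$. This gives

$$\Phi=3\omega^2,\qquad 2\omega\sigma=\left(\dot\omega+\tfrac12\Phi'\right)y-\ddot h-h\,\mathbf n\cdot K\mathbf n''+\boldsymbol\eta\cdot\mathbf n,\qquad U_y=\tfrac12\sigma_{yy}+\sigma\sigma_y-\dot\sigma.\qquad(24)$$

The first relation gives $\dot\omega=\Phi'/6$. The second then gives $\sigma=\sigma_1y+\sigma_0$, with $\sigma_1=\Phi'/(3\omega)$ and $\sigma_0$ independent of $y$ and $q$. The coefficient of $y$ in the third gives

$$\mathbf n'\cdot K\mathbf n'=\sigma_1^2-\dot\sigma_1=\frac{\Phi'^2}{2\Phi}-\frac{\Phi''}3.$$

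On the other hand, $T=\mathbf n'\cdot K\mathbf n'-2\,\mathbf n\cdot K\mathbf n''$ and $\Phi''=2\,\mathbf n'\cdot K\mathbf n'+2\,\mathbf n\cdot K\mathbf n''$. So $3\,\mathbf n'\cdot K\mathbf n'=\Phi''+T$, and

$$3\Phi'^2=2\Phi\,(2\Phi''+T).\qquad(25)$$

This holds for infinitely many $\zeta$, so it is a polynomial identity. By (10), $\Phi=d_0(1+\zeta^4)+d_1\zeta^2$, with $d_0=\frac14(K_1-K_2)$ and $d_1=K_3-\frac12(K_1+K_2)$. The coefficients of $1$ and $\zeta^2$ in (25) give

$$d_0(4d_1+T)=0,\qquad 12d_1^2=48d_0^2+2d_1(4d_1+T).\qquad(26)$$

If $d_0\ne0$, then $d_1=\pm2d_0$, so $K_3$ equals $K_1$ or $K_2$. Two eigenvalues therefore coincide in every case, and we may choose the axes so that $K_1=K_2=\alpha$.

Then $d_0=0$, and $d_1\ne0$ because $\omega\ne0$. By (26), $T=2d_1$. Since also $T=3\alpha+d_1$, we get $d_1=3\alpha$ and

$$K=\mathrm{diag}(\alpha,\alpha,4\alpha),\qquad\alpha\ne0.\qquad(27)$$

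A translation removes $\boldsymbol\eta$. The first relation of (24) becomes $\dot\zeta^2=\alpha\zeta^2$, so $\zeta=\varepsilon e^{\gamma\tau}$ with $\gamma^2=\alpha$ and $\varepsilon\ne0$. That relation holds whenever $\zeta$ is defined, and $\varepsilon e^{\gamma\tau}$ stays finite and non-zero. The formula therefore continues over all of $I$.

We now have $\sigma_1=2\gamma$, $\mathbf n\cdot K\mathbf n''=-\gamma^2$ and $U=2\gamma^2y^2$. The rest of (24) reads $2\gamma\zeta\sigma_0=\gamma^2h-\ddot h$ and $\dot\sigma_0=2\gamma\sigma_0$. Hence

$$(\partial_\tau-3\gamma)(\partial_\tau^2-\gamma^2)h=0.\qquad(28)$$

Since $2h=w+2\zeta z-\zeta^2\bar w$, Proposition 2.4 gives (8), and we may again take $\theta=\xi$.

From $b_y=(2\gamma y+\sigma_0)b$ we get $b=b_0\exp(\gamma y^2+\sigma_0y)$, with $b_0$ independent of $y$ and $q$. The $q^0$ relation $\frac12b_{yy}-\dot b=Ub$ becomes $\dot b_0=(\gamma+\frac12\sigma_0^2)b_0$. The differential of $b_0\exp(-\gamma\tau-\sigma_0^2/8\gamma)$ is therefore a multiple of $d\xi$. The level sets of $\xi$ in $I\times\mathbb R^3$ are connected, so this function is an entire function of $\xi$. This is (9).

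*Converse.* In both families $\nabla\xi=2\mathbf n/\lambda$ is null and $\Delta\xi=0$, so it is enough to check (12). For (7), the right-hand side of its last equation is $\ddot h\bar w+\bar\beta h+W$, which is the potential (6). For (9), it is

$$\tfrac32\gamma^2\zeta^2q^2+\gamma^2(3\zeta y+h)q+2\gamma^2y^2.$$

This is the potential (8), because $\mathbf x\cdot\mathbf x=y^2+2hq$ and $z=y+\zeta q$. ∎

Analyticity of $V$ was used only to obtain (20). In two dimensions, $\nabla\theta\cdot\nabla\theta=4\theta_w\theta_{\bar w}=0$ already gives $\Delta\theta=0$. So among *all* smooth real static planar potentials, only $\frac12\alpha|w|^2+\mathrm{Re}(\bar\beta w)+const$ allows the correspondence.

In three dimensions "entire" cannot be weakened to "real-analytic". Baird and Ghandour constructed non-harmonic solutions of $\nabla\theta\cdot\nabla\theta=0$ on all of $\mathbb R^3$ [13]. With $R=\sqrt{1+|w|^2}$, a map of this type gives the example

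$$\theta=\frac{w\,e^{R+iz}}{1+R},\qquad a=R^{-1/2},\qquad V=\frac{\Delta a}{2a}=\frac{|w|^2-4}{8(1+|w|^2)^2}.\qquad(29)$$

The cylindrical components of $\nabla\log\theta$ are $(R/|w|,\ i/|w|,\ i)$. This vector is null and $\mathrm{div}(a^2\nabla\log\theta)=0$, so (4) holds.

For a free particle, the global solutions form family (I) with $\alpha=\beta=W=0$. Locally there are more.

**Proposition 2.5.** (Free particle). *Let $V=0$, and let $(a,\theta)$ be a real-analytic solution of (4) on a connected open subset of space-time, with $a\not\equiv0$ and $\nabla\theta\not\equiv0$. Near each point of a dense open subset, after a rotation, either*

$$\mathbf n(\zeta)\cdot\mathbf x+\kappa\tau=h_0,\qquad a=\frac{e^{\kappa\bar w}\,b(\tau,y,\theta)}{h_0'-\kappa'\tau-\zeta'y},\qquad y=z-\zeta\bar w,\qquad(30)$$

*or, with $\mathbf X=\mathbf x-\mathbf v_0-\tau\mathbf v_1$,*

$$\mathbf X\cdot\mathbf X=0,\qquad a=\frac{b_0(X_1-iX_2)+b_1X_3}{\sqrt{X_1-iX_2}\ \ \mathbf X\cdot(\mathbf v_0'+\tau\mathbf v_1')}\exp\left(-\mathbf v_1\cdot\mathbf X-\tfrac12\tau\,\mathbf v_1\cdot\mathbf v_1\right)\qquad(31)$$

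*where $\zeta,\kappa,h_0,\mathbf v_0,\mathbf v_1,b_0,b_1$ – holomorphic functions of $\theta$, and $b$ – a holomorphic solution of $\dot b=\frac12b_{yy}$. In each case the first equation defines $\theta$ implicitly. Conversely, all such data solve (4) wherever the denominators do not vanish.*

*Proof.* For analytic solutions, the coordinates of Proposition 2.2 are ordinary holomorphic coordinates on a complex neighbourhood.

If $\Delta\theta\equiv0$, the three coefficients in (12) give $\omega=0$, $\ddot h=0$ and $\dot b=\frac12b_{yy}$. This is (30).

Otherwise we work where $a\Delta\theta\ne0$. The derivation of (20)–(22) was local, so $h=\mathbf n\cdot\mathbf v(\tau,\theta)$, $\kappa=-\mathbf n\cdot\dot{\mathbf v}$, and $b$ is affine in $\zeta$. The coefficient of $r$ in (14) gives $\mathbf n\cdot\ddot{\mathbf v}=0$ for an open set of $\zeta$, so $\ddot{\mathbf v}=0$. The constant term gives

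$$\dot b/b=\kappa\kappa_{\zeta\zeta}-\tfrac12\kappa_\zeta^2=-\tfrac12\dot{\mathbf v}\cdot\dot{\mathbf v}.$$

Finally, $r=X_1-iX_2$, $\zeta r=X_3$, $\kappa r=-\dot{\mathbf v}\cdot\mathbf X$ and $kr=\mathbf X\cdot\mathbf v_\theta$. So (13) becomes (31).

Conversely, implicit differentiation in (30) gives $\nabla\theta=\mathbf n/(h_0'-\kappa'\tau-\zeta'y)$ and $\Delta\theta=0$. In (31) it gives $\nabla\theta=\mathbf X/(\mathbf X\cdot\mathbf v_\theta)$ and $\Delta\theta=1/(\mathbf X\cdot\mathbf v_\theta)$, where $\mathbf v=\mathbf v_0+\tau\mathbf v_1$. The same formulas, read backwards, verify (12) or (13)–(14). ∎

It remains to see that the correspondence can hold between physical states.

**Postulate 3.** (Normalisation). *A solution represents a state if $\int|\psi|^2d^3x$ is finite, positive and independent of time.*

**Proposition 3.1.** (Normalisable states). *Let $F$ be a non-zero entire function of order less than two, for example $\exp$. Then $a$, $a\xi$ and $aF(\xi)$ represent states of the free particle when*

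$$a=(1+it)^{-3/2}\exp\Big(-\frac{|\mathbf x|^2}{2(1+it)}\Big),\qquad\xi=\frac w{1+it}.\qquad(32)$$

*They represent states in the trap $V=\frac12(|w|^2+4z^2)$ when $\zeta=\varepsilon e^{-it}$, $0<|\varepsilon|<1$, and*

$$a=\exp\left(-2it-\tfrac12|w|^2-z^2+\tfrac12\zeta^2\bar w^2\right),\qquad\xi=e^{-it}\left(w+2\zeta z-\zeta^2\bar w\right).\qquad(33)$$

*Proof.* The pair (32) belongs to family (I), with $\lambda=1+it$, $\mu=0$ and a Gaussian $\chi$. The pair (33) belongs to family (II), with $\gamma=-1$, $\lambda=e^\tau$, $\mu=0$ and $g=1$. In both cases $|a|\le Ce^{-c|\mathbf x|^2}$ with $c>0$, locally uniformly in time, and $\xi$ is linear in $\mathbf x$. The three waves and their derivatives therefore decay like Gaussians. The continuity equation then shows that their norms are constant. ∎

The states (32) are the known spiral beams [11] multiplied by a free packet in $z$. With $F=\exp$ they give a valid replacement for the example of [5].

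In (33), each zero of $F$ gives a straight vortex line. All these lines have the direction $(w,z)=(-2\zeta,\,1-|\varepsilon|^2)$. They are tilted from the axis by the angle $2\arctan|\varepsilon|$, and their direction precesses at the transverse trap frequency. A polynomial $F$ places any finite number of them at arbitrary initial positions. Exact vortex motions in an isotropic trap were constructed in [14], and approximate precession of a nearly straight vortex is known for nearly spherical condensates [15]. We are not aware of an earlier appearance of family (II).

**Conclusion**

The correspondence between a wave function and a non-linear function of it is impossible in one dimension, where it was first proposed. In two dimensions it singles out the isotropic oscillator with a uniform force, including the free and inverted cases. In three dimensions, for entire potentials, it holds exactly for the two families of Proposition 2.1. The level lines of $\phi/a$ are then straight and parallel, and their direction can change only in the 1:1:2 oscillator. Both families contain normalisable states. Non-holomorphic $F$, ratios $\phi/a$ with poles, general non-entire potentials and more than three dimensions are not classified here.
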